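# γγ → 4 leptons at high energy, to all orders in photon exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high-energy cross-section of $\gamma\gamma\to4$ leptons and its lepton spectra are known in lowest order, where the two pairs exchange one photon. We sum the exchange of any number of photons. The whole effect is one factor in Mellin space, which we obtain in closed form. The total cross-section, for any masses and photon polarizations, and the unpolarized single-lepton spectrum then become one-dimensional integrals. For the muons of $\gamma\gamma\to\mu^+\mu^-e^+e^-$ we reduce the spectrum to logarithms and one dilogarithm. Radiative corrections on the individual lepton lines are not included.

## 1. MOTIVATIONS

Two photons produce two lepton pairs with a cross-section that does not fall with energy. For one flavour of mass $m$, its lowest-order limit is [1,2,3]

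$$\sigma_0=\frac{\alpha^4}{\pi m^2}\left(\frac{175}{36}\zeta(3)-\frac{19}{18}\right).\tag{1}$$

This is 6.4 μb for electrons and 0.15 nb for muons, while the mixed channel gives 5.7 nb. The process is therefore a candidate luminosity monitor for $\gamma\gamma$ colliders [4,5,6]. A monitor counts leptons inside an acceptance, so the spectrum is needed as well as the rate.

Carimalo, da Silva and Kapusta [5] stressed the lack of exact spectra. They computed massless helicity amplitudes at large angles and recovered (1) from a factorization formula. Complete tree amplitudes can be integrated numerically [7]. Analytically, the constant is known for unequal masses [8], and polarized small-angle amplitudes are available [9]. Kuraev, Schiller and Serbo [4] obtained the single-lepton spectrum in logarithmic approximation (we follow the account of their work in [5]). All these results are of lowest order.

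The exchange of several photons also survives at high energy. For pair production on a point charge it is summed by the Bethe–Maximon function [10]

$$f=\mathrm{Re}\,\psi(1+i\alpha)-\psi(1)=\alpha^2\sum_{j\ge1}\frac1{j(j^2+\alpha^2)} .\tag{2}$$

In $\gamma\gamma$ collisions both sources of field are dipoles, possibly of equal size, and we know of no corresponding evaluation. We give it here. The results are the kernel (7), the total cross-section (16), the spectrum (20) and its explicit form (23).

We take $s\to\infty$ at fixed transverse momenta. We keep all graphs in which each incoming photon creates one pair and the two lepton lines exchange any number of photons. In lowest order this is the complete limit. Beyond it we omit real emission, corrections on a single line and closed lepton loops. These start at relative order $\alpha$ and should exceed the exchange correction, so this is not a complete higher-order prediction.

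## 2. ALL-ORDER QED COMPUTATION

The first photon creates a pair of mass $m$ at transverse positions $b_1,b_2$. Let $r=b_1-b_2$, with azimuth $\varphi$, and let $x$ be the lepton energy fraction. The second pair has mass $M$ and primed variables.

Our input is the standard eikonal form of these graphs [11], used for this process in lowest order in [12]. The amplitude is the Fourier transform, in the four positions, of

$$\Psi_m(x,r)\,\Psi_M(x',r')\,(e^{i\chi}-1),\qquad 
\chi=\alpha\ln\frac{|b_1-b_1'|^2\,|b_2-b_2'|^2}{|b_1-b_2'|^2\,|b_2-b_1'|^2}.\tag{3}$$

Put $v=2x(1-x)$ and $u=1-v$. Summed over lepton spins, the photon wave function gives

$$|\Psi_m|^2=\frac{\alpha m^2}{2\pi^2}\Big\{\big[u-v\,\xi\cos2(\varphi-\varphi_1)\big]K_1^2(mr)+K_0^2(mr)\Big\}.\tag{4}$$

Here $\xi$ and $\varphi_1$ are the degree and direction of linear polarization. Circular polarization drops out. With $b$ the relative position of the two pairs,

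$$\sigma(m,M)=\int dx\,d^2r\,dx'd^2r'\,|\Psi_m|^2|\Psi_M|^2\,\sigma_{dd},\qquad \sigma_{dd}=2\int d^2b\,(1-\cos\chi).\tag{5}$$

The physical cross-section is $\sigma(m,m)$ for one flavour and $2\sigma(m,M)$ for two.

Since $\sigma_{dd}$ is homogeneous of degree two and even in $r$, we can write

$$\sigma_{dd}=\sum_{n\ \rm even}e^{in(\varphi'-\varphi)}\int\frac{d\gamma}{2\pi i}\,r^{2-2\gamma}\,r'^{\,2\gamma}\,S_n(\gamma).\tag{6}$$

All such contours are $\gamma=\frac12+i\nu$. By (4), only $n=0,\pm2$ are needed. For these values, with $h=\gamma+n/2$ and $\tilde h=\gamma-n/2$, we find

$$\boxed{\;S_n=\frac{4\pi\alpha^2\,R_n}{h(1-h)\,\tilde h(1-\tilde h)},\qquad R_n=\frac12\sum_{\eta=\pm i\alpha}\rho_h(\eta)\,\rho_{\tilde h}(\eta)\;}\tag{7}$$

where

$$\rho_h(\eta)=\frac{\pi h(1-h)}{\sin\pi h}\;{}_3F_2(h,1-h,1+\eta;\,1,2;\,1).\tag{8}$$

The kernel is invariant under $n\to-n$ and under $\gamma\to1-\gamma$. Setting $R_n=1$ gives the known one-photon kernel of the conformal approach to dipole scattering [13]. The derivation below uses the methods of [14] for integrals over the complex plane.

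**Preliminaries.** Let $F_h(z)={}_2F_1(h,1-h;1;z)$, which obeys $(z(1-z)F_h')'=h(1-h)F_h$. Termwise integration and Gauss's theorem give

$$\begin{aligned}\int_0^1(1-z)^{c-1}F_h\,dz&=\frac{\Gamma(c)^2}{\Gamma(c+h)\Gamma(c+1-h)},\\
w_h(\eta)\equiv\int_0^1\Big(\frac z{1-z}\Big)^{\eta}F_h\,dz&=\frac{\pi\eta}{\sin\pi\eta}\,\frac{\sin\pi h}{\pi h(1-h)}\,\rho_h(\eta).\end{aligned}\tag{9}$$

In particular $\rho_h(0)=1$.

Near $z=0$, $F_h(1-z)$ equals $-\pi^{-1}\sin\pi h\,F_h(z)\ln z$ plus a regular function. The column $V_h=(F_h(z),F_h(1-z))^T$ therefore has monodromy matrices $U_0$ around $0$ and $U_1$ around $1$:

$$U_0=\begin{pmatrix}1&0\\k&1\end{pmatrix},\qquad U_1=\begin{pmatrix}1&k\\0&1\end{pmatrix},\qquad k=-2i\sin\pi h .$$

They are the same for $\tilde h$, because $n$ is even. The only solutions of $U_i^TA=AU_i$, $i=0,1$, are the multiples of $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$.

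**Reduction to the cross-ratio.** Use complex coordinates with $b_1'=0$ and $b_2'=1$, and write $[z]^h=z^h\bar z^{\tilde h}$. Inverting (6) gives

$$S_n=\frac2\pi\int d^2b_1\,d^2b_2\,[b_1-b_2]^{h-2}(1-\cos\chi).$$

Change variables to $t=b_1$ and $z=b_1(1-b_2)/(b_1-b_2)$. Then

$$b_1-b_2=\frac{t(t-1)}{t-z},\qquad \frac{\partial b_2}{\partial z}=\frac{t(1-t)}{(t-z)^2},\qquad e^{i\chi}=\Big|\frac z{1-z}\Big|^{2i\alpha},$$

so that

$$S_n=\frac2\pi\int d^2z\,(1-\cos\chi)\,E(z),\qquad E(z)=\int d^2t\,[t(1-t)]^{h-1}[t-z]^{-h}.\tag{10}$$

The double integral converges absolutely. With the modulus of its integrand, $E$ is logarithmic at $0$ and $1$ and is $O(\ln|z|/|z|)$ at infinity, where $1-\cos\chi=O(|z|^{-2})$.

$E$ is an Euler integral over the plane. It solves the equation of $F_h$ in $z$ and that of $F_{\tilde h}$ in $\bar z$ [14], so $E=V_h(z)^TA\,V_{\tilde h}(\bar z)$ with constant $A$. Single-valuedness requires $U_i^TA=AU_i$, hence $A\propto J$. As $z\to0$, the region $|z|\ll|t|\ll1$ gives $E\simeq-\pi\ln|z|^2$. This fixes the constant:

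$$E=\frac{\pi^2}{\sin\pi h}\,V_h(z)^TJ\,V_{\tilde h}(\bar z).\tag{11}$$

**The remaining integral.** Insert a factor $|z(1-z)|^{2\delta}$ in the $z$ integral of (10). The result is analytic for $-1<\mathrm{Re}\,\delta<\frac14$. For $-1<\delta<-\frac34$, the three terms $\eta=0,\pm i\alpha$ of $1-\cos\chi$ converge separately. Each has the form

$$T(\eta)=\int d^2z\;g(z)^TJ\,\tilde g(\bar z),\qquad g=z^{\delta+\eta}(1-z)^{\delta-\eta}V_h ,$$

where $\tilde g$ is built in the same way from $V_{\tilde h}$. Both vectors decay faster than $1/|z|$ by a power, since $V_h$ and $V_{\tilde h}$ grow at most as $|z|^{1/2}\ln|z|$.

Cut the plane along $(-\infty,0]$ and $[1,\infty)$, and label the upper and lower lips by $\pm$. Then $g_+=N_0g_-$ on the left cut and $g_-=N_1g_+$ on the right cut, and likewise for $\tilde g$, with

$$N_0=e^{2\pi i(\delta+\eta)}U_0,\qquad N_1=e^{2\pi i(\delta-\eta)}U_1 .\tag{12}$$

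Let $\Phi(z)=\int_0^zg$. Stokes' theorem gives $T=\frac i2\oint\Phi(z)^TJ\,\tilde g(\bar z)\,d\bar z$, and only the cuts contribute.

The two lips of the left cut cancel, because $N_0^TJ=JN_0$. On the right cut, $\Phi=W+\int_1^zg$ with $W=\int_0^1g$, and the second term cancels in the same way. This leaves

$$T=\frac i2\,W^TJ(N_1-1)\,Y,\qquad Y=\int_1^\infty\tilde g_+ .$$

Cauchy's theorem in the two half-planes gives $\tilde W+Y=N_0(\tilde W+N_1Y)$, where $\tilde W=\int_0^1\tilde g$. Hence

$$T=\frac i2\,W^TJ\,(N_1-1)(1-N_0N_1)^{-1}(N_0-1)\,\tilde W .\tag{13}$$

This expression is meromorphic in $\delta$ and regular at $\delta=0$. There,

$$(1-N_0N_1)^{-1}=\begin{pmatrix}1&-1/k\\-1/k&0\end{pmatrix},$$

$$(N_1-1)(1-N_0N_1)^{-1}(N_0-1)=-\frac{4\sin^2\pi\eta}{k}\,J ,$$

and $W=(w_h(\eta),w_h(-\eta))^T$. Therefore

$$T(\eta)=\frac{\sin^2\pi\eta}{\sin\pi h}\Big[w_h(\eta)w_{\tilde h}(\eta)+w_h(-\eta)w_{\tilde h}(-\eta)\Big].\tag{14}$$

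This is even in $\eta$ and vanishes at $\eta=0$. So $S_n=-2\pi\,T(i\alpha)/\sin\pi h$, which by (9) is (7).

## 3. FACTORIZATION FORMULAS

**Total cross-section.** The tabulated moments of $K_0^2$ and $K_1^2$ give, for an unpolarized photon,

$$I_m(\gamma)=\int dx\,d^2r\,|\Psi_m|^2r^{2\gamma}=\frac\alpha{2\pi}\Big(\frac4{m^2}\Big)^{\gamma}\frac{\Gamma(1+\gamma)^4}{\Gamma(2+2\gamma)}\,\frac{2+5\gamma}{3\gamma}.\tag{15}$$

For the coefficient of $-\xi\cos2(\varphi-\varphi_1)$, replace $2+5\gamma$ by $1+\gamma$. The azimuthal average of the terms $n=\pm2$ supplies $\frac12\cos2\Delta$, where $\Delta$ is the angle between the two polarizations.

Insert (7) and (15) in (5) and use the reflection formula. The result is

$$\boxed{\begin{aligned}\sigma(m,M)={}&\frac{\pi\alpha^4}{288\,mM}\int_{-\infty}^{\infty}d\nu\,\frac{\sinh\pi\nu\,\cos\!\big(2\nu\ln\frac Mm\big)}{\nu(1+\nu^2)\cosh^3\pi\nu}\\&\times\Big[(81+100\nu^2)R_0+\tfrac12\,\xi\xi'\cos2\Delta\,(1+4\nu^2)R_2\Big].\end{aligned}}\tag{16}$$

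As a check, set $R_0=1$, $M=m$ and $\xi=0$. The integrals of $\sinh\pi\nu/\cosh^3\pi\nu$ against $1/\nu$ and $\nu/(1+\nu^2)$ are $14\zeta(3)/\pi^2$ and $(14\zeta(3)-16)/\pi^2$. They reproduce (1).

**Single-lepton spectrum.** From here on the photons are unpolarized. We observe the lepton of the first pair, with energy fraction $x$ and transverse momentum $p$, and sum over the other three particles.

Those three have the same positions in the amplitude and its conjugate. The observed lepton sits at $b_1$ in one and at $b_1''$ in the other. The two phases differ by the phase of the dipole $(b_1,b_1'')$, and all sines cancel under $b_1'\leftrightarrow b_2'$. This gives the usual dipole formula [15],

$$\frac{d\sigma}{dx\,d^2p}=\int\frac{d^2r\,d^2r''}{2(2\pi)^2}\,e^{-ip\cdot(r-r'')}\,\Psi_m(r)\Psi_m^*(r'')\big[\sigma_d(r)+\sigma_d(r'')-\sigma_d(r-r'')\big],\tag{17}$$

where

$$\sigma_d(r)=\int\frac{d\gamma}{2\pi i}\,r^{2\gamma}S_0(\gamma)\,I_M(1-\gamma).$$

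We represent each power as

$$r^{2\gamma}=N(\gamma)\int\frac{d^2q}{q^{2+2\gamma}}\,2(1-\cos q\cdot r),\qquad N(\gamma)=\frac{4^\gamma\,\gamma\,\Gamma(1+\gamma)}{2\pi\,\Gamma(1-\gamma)}.$$

Put $D=p^2+m^2$ and $D_q=(p-q)^2+m^2$. Replacing $\sigma_d$ by $2(1-\cos q\cdot r)$ turns (17) into

$$\begin{aligned}&\frac\alpha{2\pi^2}\left[u\Big|\frac pD-\frac{p-q}{D_q}\Big|^2+m^2\Big(\frac1D-\frac1{D_q}\Big)^2\right]\\&\qquad=\frac\alpha{2\pi^2}\left[\frac{u\,q^2}{DD_q}+v\,m^2\Big(\frac1D-\frac1{D_q}\Big)^2\right].\end{aligned}\tag{18}$$

With $y=p^2/D$, one Feynman parameter gives

$$X_a\equiv\int\frac{d^2q}{q^{2a}D_q}=\frac{\pi^2}{\sin\pi a}\,D^{-a}F_a(y),\qquad 0<\mathrm{Re}\,a<1 .\tag{19}$$

Its continuation to $1<\mathrm{Re}\,a<2$ is the same integral with $1/D$ subtracted from $1/D_q$. The two structures in (18) therefore integrate to $X_\gamma/D$ and to $-(2/D+\partial/\partial m^2)X_{1+\gamma}$. Collecting the factors $N$, $S_0$ and $I_M$, we obtain

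$$\boxed{\begin{aligned}\frac{d\sigma}{dx\,d^2p}={}&\frac{\alpha^4}{3M^2D}\int\frac{d\gamma}{2\pi i}\Big(\frac{M^2}D\Big)^{\gamma}\,\frac{7-5\gamma}{3-2\gamma}\,\frac{B(1-\gamma,1-\gamma)}{\sin^2\pi\gamma}\\&\times R_0(\gamma)\,\big[uF_\gamma(y)+vG_\gamma(y)\big].\end{aligned}}\tag{20}$$

Here $B$ is Euler's beta function and

$$G_\gamma=(1-y)\big[(1-\gamma)F_{1+\gamma}-yF'_{1+\gamma}\big].$$

The integral converges exponentially. It holds for all $m$, $M$, $x$ and $p$, with no logarithmic approximation.

As a check, (9) gives

$$\int d^2p\,D^{-1-\gamma}(uF_\gamma+vG_\gamma)=\pi m^{-2\gamma}B(\gamma,\gamma)\Big(u+\frac{v\gamma}{1+2\gamma}\Big),$$

and the $x$ integration then returns (16).

## 4. EXPLICIT LIMITS AND CROSS-CHECKS

**The kernel near its pole.** Put $\epsilon=1-\gamma$. The hypergeometric series gives

$$F_\gamma(y)=1-\epsilon\ln(1-y)-\epsilon^2\,\mathrm{Li}_2(y)+O(\epsilon^3).\tag{21}$$

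Insert this in (9), and let $a=\psi(1)-\psi(1-\eta)$. Then $\rho_\gamma=1+\epsilon a+\epsilon^2(\zeta(2)-Q)+O(\epsilon^3)$, with

$$Q=\sum_{j\ge1}\frac{(1+\eta)_j}{j!\,j^2}=\frac a\eta-\frac{a^2}2+\frac{\psi'(1-\eta)-\zeta(2)}2 .$$

The sum follows by differentiating $\sum_{j\ge1}(1+\eta)_j/[j!\,(j+c)]=B(c,-\eta)-1/c$ at $c=0$, and continuing from $\mathrm{Re}\,\eta<0$.

For $\eta=i\alpha$ we have $a=-f+i\beta$, where $\beta=\frac\pi2\coth\pi\alpha-\frac1{2\alpha}$, and $\mathrm{Re}\,\psi'(1-\eta)=d\beta/d\alpha$. The coefficient of $\epsilon^2$ in $R_0$ is thus

$$2f^2+\Big(\frac{\pi^2}2-2\beta^2-\frac{2\beta}\alpha-\frac{d\beta}{d\alpha}\Big).$$

The bracket vanishes identically, so

$$R_0=e^{-2f\epsilon}+O(\epsilon^3).\tag{22}$$

For $r\ll r'$, the azimuthal average of (6) becomes $8\pi\alpha^2r^2[\ln(r'/r)+1-f]$. This is the Bethe–Maximon correction for two distant unit charges, and it checks (7) to all orders in $\alpha$.

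**Explicit spectrum.** For $D\gg M^2$, move the contour of (20) to the right. It meets a triple pole at $\gamma=1$. The next pole is at $\gamma=2$, so the residue has a relative error of order $M^2/D$, up to logarithms. This covers muons at every $p$ in the mixed channel, and $p\gg m$ for equal masses.

Near the pole,

$$\frac{7-5\gamma}{3-2\gamma}\,\frac{B(\epsilon,\epsilon)}{\sin^2\pi\epsilon}=\frac4{\pi^2\epsilon^3}\Big[1+\frac\epsilon2+(\zeta(2)-1)\epsilon^2+\dots\Big].$$

We expand $G_\gamma$ with (21) and the contiguous relation $F_{1+\gamma}=(1-2y)F_\gamma+2y(1-y)F_\gamma'/\gamma$. Define

$$\ell=\ln\frac D{m^2},\qquad \Lambda=\ln\frac D{M^2}-2f .$$

The residue is

$$\boxed{\;\frac{d\sigma}{dx\,d^2p}=\frac{4\alpha^4}{3\pi^2D^2}\left[T_0\Big(\frac{\Lambda^2+\Lambda}2+\zeta(2)-1\Big)+T_1\Big(\Lambda+\frac12\Big)+T_2\right]\;}\tag{23}$$

with

$$\begin{aligned}T_0&=u+2v\,y(1-y),\\ T_1&=\ell\,T_0+v\,[1-6y(1-y)],\\ T_2&=-T_0\,\mathrm{Li}_2(y)+2v(1-y)\,[(1-3y)\ell+y].\end{aligned}$$

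All exchanges together shift one logarithm by $-2f$, and this rule holds through the constant term.

For $p\gg m$ the square bracket tends to

$$u\Big(\Lambda\ell+\frac{\Lambda^2}2+\frac{\Lambda+\ell}2-1\Big)+v\Big(\Lambda+\frac12\Big).$$

The term $\Lambda\ell$ is the lepton–lepton scattering subprocess considered in [5]. It is the product of the lepton density $\alpha u\ell/2\pi$, the number $2\alpha\Lambda/3\pi$ of charges in the other photon, and Rutherford's $4\alpha^2/p^4$.

The terms beyond the double logarithms are sizeable. Take a muon with $x=\frac12$ and $p=2$ GeV, which is 20 mrad at $\sqrt s=400$ GeV. They add 12% in the mixed channel and 22% in the four-muon channel.

Integrating (23) and counting both jet assignments gives, with $L=\ln(m_\mu^2/m_e^2)-2f$,

$$\sigma(\gamma\gamma\to\mu^+\mu^-e^+e^-)=\frac{28\,\alpha^4}{27\pi m_\mu^2}\Big(L^2+\frac{103}{21}L+\frac{485}{63}\Big).\tag{24}$$

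At $f=0$ this is the known formula [8], which checks all three coefficients $T_i$.

**Equal masses.** Let $\langle\cdot\rangle$ be the average over $0<z<1$ with weight $F_\gamma(z)$, and let $\tau=\ln[z/(1-z)]$. By (9),

$$R_0=1-\alpha^2C(\gamma)+O(\alpha^4),\qquad C=\langle\tau^2\rangle+\langle\tau\rangle^2-\frac{\pi^2}3 .$$

Put $\kappa=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$ and $\lambda=\pi/\sin\pi\gamma$, so that $\lambda F_\gamma\simeq\kappa-\ln(1-z)$ as $z\to1$. We integrate by parts with the differential equation. The finite part of $\int F_\gamma\,dz/(1-z)$ is the $c^0$ term of (9). This gives

$$\langle\tau\rangle=\lambda-\kappa,\qquad \langle\tau^2\rangle=\kappa^2-\lambda^2+\frac{\pi^2}3+2\lambda H,$$

where $H=\int_0^1(F_\gamma-1)\,dz/z$.

The representation $\lambda F_\gamma=\int_0^\infty t^{\gamma-1}[(1+t)^2-4tz]^{-1/2}dt$ gives $\lambda H$, and a derivative of the beta integral gives $\lambda\kappa$:

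$$\lambda H=\int_0^1\frac{t^{\gamma-1}+t^{-\gamma}}{1+t}\,2\ln(1+t)\,dt,\qquad \lambda\kappa=\lambda H-\int_0^1\frac{t^{\gamma-1}+t^{-\gamma}}{1+t}\,\ln t\,dt .$$

Hence

$$C(\gamma)=2\kappa^2-2\sum_{j\ge0}(-1)^j\left[\frac1{(j+\gamma)^2}+\frac1{(j+1-\gamma)^2}\right].\tag{25}$$

Let $\bar C$ be the average of $C$ with the lowest-order weight in (16) at $M=m$. The integrand of (5) is positive, and $\chi^2-\chi^4/12\le2(1-\cos\chi)\le\chi^2$. The full sum therefore obeys

$$\sigma_0\,(1-\bar C\alpha^2)\le\sigma(m,m)\le\sigma_0 ,\tag{26}$$

and the lower bound is exact through order $\alpha^6$.

At $\nu=0,\frac14,\frac12,\frac34,1,\frac54$, formula (25) gives $C=0.719,\ 0.926,\ 1.581,\ 2.734,\ 4.36,\ 6.35$. A trapezoidal sum done by hand gives $\bar C\simeq0.93$. Multi-photon exchange thus lowers (1) by only $5\times10^{-5}$ of its value, and does not limit the use of the total rate as a reference.

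## 5. OUTLOOK

- Add the $O(\alpha)$ corrections to the photon wave function, and vacuum polarization.
- Match (20) to the tree-level result at large angles, where time-like photon graphs contribute.
- Treat two tagged leptons, for which the phase no longer reduces to dipoles.
- Use (20) and (23) to test Monte Carlo generators in the forward region.
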